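\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tE}{\widehat{\mathbb{E}}}
\newcommand{\tP}{\widehat{\mathbb{P}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qi}{q_\infty}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp steady-state bounds for the Join the Shortest Queue model at every load}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Join the Shortest Queue model with $n$ servers and load $\lambda$, we determine the steady-state mean number of servers holding $i$ or more customers up to absolute constant factors, for all $n$, $\lambda$ and $i$. In particular, for $k\ge2$, the probability that every server holds at least $k$ customers is comparable to the probability that the $M/M/n$ queue holds at least $kn$. We also find the asymptotics of the ratio of these two probabilities as $n\to\infty$, in every regime. In the Halfin-Whitt regime $\lambda=1-\beta/\sqrt n$, the mean number of servers with three or more customers, which was known to be bounded, is asymptotic to a constant multiple of $ne^{-\beta\sqrt n}$. The proofs apply the generator method to an exponential tilt of the stationary distribution.
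\end{abstract}

\section{Introduction.}
Customers arrive at a pool of $n$ servers in a Poisson stream of rate $n\lambda$, where $0<\lambda<1$. Every server has its own unbounded queue and works at exponential rate one. An arriving customer picks a queue of minimal length and stays there. This is the Join the Shortest Queue (JSQ) model. We write $Q_i$ for the stationary number of servers holding at least $i$ customers, and set $\eps=1-\lambda$.

In the Halfin-Whitt regime $\eps=\beta/\sqrt n$, Braverman \cite{Brav2020} proved that
\begin{equation}\label{eq:old}
\E Q_1=n\lambda,\qquad \E Q_2\le C(\beta)\sqrt n,\qquad \E Q_i\le C(\beta),\quad i\ge3,
\end{equation}
and suggested that the last bound could be improved to any negative power of $n$. We find the true order of $\E Q_i$, with no restriction on the parameters. Let $\alpha$ be the Erlang C probability, that is, the probability of waiting in the $M/M/n$ queue with load $\lambda$. Then
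\[
\E Q_2\asymp\lambda\alpha\min\{n,\ n\eps+1/\eps\},\qquad \E Q_i\asymp n\alpha\lambda^{(i-2)n+1},\quad i\ge3,
\]
where the implied constants do not depend on $n$, $\lambda$ or $i$. For $i\ge3$ we also identify the constant as $n\to\infty$. In the setting of \eqref{eq:old} this gives $\E Q_3\sim\kappa(\beta)\,ne^{-\beta\sqrt n}$ for some $\kappa(\beta)\in(0,\infty)$.

As in \cite{Brav2020}, we apply the generator of the chain to test functions. The probabilities we want are exponentially small, so additive error bounds do not suffice. We therefore weight each state by $\lambda^{-T}$, where $T$ is the number of customers. After weighting, the distribution of $T$ is nondecreasing, and its increments are the weighted numbers of idle servers. We show that idleness makes it grow along an explicit profile as $T$ runs from $n$ to $2n$, and that it hardly grows afterwards. The moments $\E Q_i$ are then read off from its limiting value.

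\subsection{Literature review and contributions.}
The Halfin-Whitt diffusion limit of the JSQ model is due to Eschenfeldt and Gamarnik \cite{EG2018}. Steady-state convergence was proved in \cite{Brav2020}, with a rate for finite buffers in \cite{Brav2023}. Bounds of the form \eqref{eq:old} were recently extended to heterogeneous servers in \cite{BMT2026}. Banerjee and Mukherjee \cite{BM2019} bounded the stationary tail of the diffusion between two exponentials with different rates. For the total customer count, we obtain the exact rate and prefactor.

Liu and Ying \cite{LY2020,LY2022} bounded steady-state moments for finite buffers at lighter and at heavier loads. For $\eps=\beta n^{-a}$ with $1/2<a<1$, Zhao, Banerjee and Mukherjee \cite{ZBM2021} found a Gamma limit for $T$, and showed that $\E Q_2=O(1/\eps)$ and that $Q_3\to0$ in probability. For constant $n\eps$, Gupta and Walton \cite{GW2019} found the diffusion limit, and You \cite{You2026} proved steady-state convergence. For fixed $k$ and constant $n\eps$, Theorem~\ref{thm:exact}(c) below agrees with their stationary law. Jhunjhunwala, Hurtado-Lange and Maguluri \cite{JHM2023} gave tail bounds for $T$ when $n\eps\log(1/\eps)$ is small. To our knowledge, neither the order of $\E Q_3$ in the Halfin-Whitt regime nor matching bounds valid for all loads were known.

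For fixed $n$ and $\lambda$, the distribution of the shortest queue decays at the geometric rate $\lambda^n$. See Kingman \cite{King1961} for $n=2$, and Kobayashi, Sakuma and Miyazawa \cite{KSM2012} for general $n$. The dependence of the prefactor on $n$ and $\lambda$ is not quantified in \cite{KSM2012}. Nelson and Philips \cite{NP1989} based a heuristic formula for the mean delay on replacing the shortest queue by the $M/M/n$ count divided by $n$. Our results show how accurate this replacement is.

Several of our tools have precedents. The weight $\lambda^{-T}$ is the change of measure used in \cite{FM2001,KSM2012}. The locally geometric law of the number of idle servers, which explains our profile, underlies \cite{GW2019,ZBM2021,You2026}. Test functions mixing idleness with congestion appear in \cite{LY2022,You2026}, and sums of exponentials of queue lengths are used for state space collapse in \cite{JHM2023}.

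\subsection{Notation.}
We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$ for an absolute constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Subscripts indicate further dependence of the constant. We write $a\sim b$ if $a/b\to1$, and $\E[f;B]=\E[f1(B)]$. The absolute constant $n_0$ may be increased finitely many times. We put
\[
w=n\eps+1/\eps\ge2\sqrt n,\qquad \Gamma=1+\frac{1-\lambda^n}{n\eps^2}.
\]
Since $1-\lambda^n\asymp\min\{1,n\eps\}$, we have $\eps\Gamma\asymp\min\{1,w/n\}$.

Section~\ref{sec:main} states the results. Section~\ref{sec:bounds} derives the two-sided bounds from three lemmas, which are proved in Section~\ref{sec:tilt}. Section~\ref{sec:exact} treats exact asymptotics. The remaining proofs are in the appendices.

\section{Model and main results.}\label{sec:main}
The vector $(Q_i(t))_{i\ge1}$ is a positive recurrent Markov chain, and quantities without a time argument have their stationary distribution. Let $T=\sum_iQ_i$, and let $M$ and $L$ be the shortest and longest queue lengths. By \cite[Lemma 2]{Brav2020},
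\begin{equation}\label{eq:flow}
\E Q_{k+1}=n\lambda\,\Prob(M\ge k),\qquad k\ge0.
\end{equation}
Let $N$ be the stationary customer count in the $M/M/n$ queue with load $\lambda$, and let $\alpha=\Prob(N\ge n)$. Then
\begin{equation}\label{eq:mmn}
\Prob(N=n+y)=\alpha\eps\lambda^y,\quad y\ge0,\qquad
\Prob(N=n-h)=\alpha\eps\lambda^{-h}\prod_{l=0}^{h-1}\Big(1-\frac ln\Big),\quad 0\le h\le n.
\end{equation}

\begin{theorem}\label{thm:main}
For all $n\ge1$ and $\lambda\in(0,1)$, and all integers $k\ge2$ and $y\ge0$,
\begin{align}
\E Q_2&\asymp\lambda\alpha\min\{n,w\},\label{eq:main1}\\
\E Q_{k+1}&\asymp n\alpha\lambda^{(k-1)n+1},\label{eq:main2}\\
\Prob(T\ge n+y)&\asymp\alpha\lambda^y\Big(1+\frac{\min\{y,n\}}{w}\Big).\label{eq:main3}
\end{align}
\end{theorem}

By \eqref{eq:flow}, the bound \eqref{eq:main2} says that $\Prob(M\ge k)\asymp\Prob(N\ge kn)$. Summing over $k$ shows that the mean waiting time $\E M$ is of order $\alpha w/n$, which is $1+n\eps^2$ times the mean waiting time in the $M/M/n$ queue.

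To state the asymptotics, let $W$ be a standard Brownian motion and $\xi(t)=\sqrt2W(t)-\beta t$. The diffusion of \cite{EG2018} is
\[
dY_1=d\xi+(Y_2-Y_1)\,dt-dU,\qquad dY_2=dU-Y_2\,dt,
\]
where $U$ is the regulator keeping $Y_1\le0$. It has a unique stationary law \cite[Theorem 3]{Brav2020}. For $(Y_1,Y_2)$ with this law, define
\[
c_1(\beta)=\lim_{x\to\infty}\frac{e^{\beta x}}{x}\,\Prob(Y_1+Y_2>x),\qquad
c_2(\beta)=\int_{-\infty}^\infty e^{-\beta x}\,\E\sup_{t\ge0}e^{-t}\big(x+\xi(t)\big)^+dx.
\]

\begin{theorem}\label{thm:exact}
For each $\beta>0$, the limit $c_1(\beta)$ exists and $c_1(\beta),c_2(\beta)\in(0,\infty)$. Let $n\to\infty$, let $\lambda$ and $k\ge2$ depend arbitrarily on $n$, and set
\[
r=\frac{\E Q_{k+1}}{n\alpha\lambda^{(k-1)n+1}}=\frac{\Prob(M\ge k)}{\Prob(N\ge kn)}.
\]
\begin{enumerate}
\item[(a)] If $\eps\sqrt n\to\infty$, then $r\sim e^{-1}\eps^{-\eps/\lambda}$.
\item[(b)] If $\eps\sqrt n\to\beta\in(0,\infty)$, then $\alpha r\to e^{-1}\beta c_1(\beta)c_2(\beta)$.
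\item[(c)] If $\eps\sqrt n\to0$, then $r\sim R(n\eps)$, where $\displaystyle R(x)=\frac{(1+x)^2(1-e^{-x})}{x(e^{-x}+ex)}$.
\end{enumerate}
\end{theorem}

Every sequence of loads has a subsequence covered by one of these cases. For $\lambda=1-\beta/\sqrt n$, part (b) gives the constant of the introduction, $\kappa(\beta)=\beta c_1(\beta)c_2(\beta)e^{-1-\beta^2/2}$. The ratio $r$ tends to $1/e$ whenever $\eps\to0$, $n\eps\to\infty$ and $\eps\sqrt n$ tends to $0$ or $\infty$. It tends to $1$ when $\lambda\to0$ or $n\eps\to0$.

\section{Proving the two-sided bounds.}\label{sec:bounds}
Let $I=n-Q_1$ be the number of idle servers. For $k\ge1$, define the excess above level $k$, the number of holes up to level $k$, and their difference:
\[
A_k=\sum_{i>k}Q_i,\qquad H_k=\sum_{i=1}^k(n-Q_i),\qquad S_k=A_k-H_k=T-kn.
\]
We abbreviate $A=A_1$ and $S=S_1$, and note that $H_1=I$. An arrival lowers $H_k$ if $H_k>0$, and raises $A_k$ otherwise. Departures lower $A_k$ at rate $Q_{k+1}$ and raise $H_k$ at rate $Q_1-Q_{k+1}$. Let $G$ be the generator of the chain. The next two lemmas are proved in Appendix~\ref{app:misc}.

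\begin{lemma}\label{lem:gen}
If $\E|f|<\infty$, then $\E Gf=0$. If $f,f_1,f_2\ge0$ and $Gf\le f_2-f_1$, then $\E f_1\le\E f_2$.
\end{lemma}

\begin{lemma}\label{lem:level}
Let $B_k=\E[I\lambda^{H_k}]$. For all integers $k,h,m\ge1$,
\begin{gather}
\lambda B_k\le\E Q_{k+1}\le\frac{\lambda B_k}{1-\lambda^h}+\E\min\{n,(S_k+h-1)^+\},\label{eq:lev1}\\
m\,\E Q_{k+1}\ge\E S_k^+-\sum_{j\ge k+m}\E Q_{j+1}.\label{eq:lev2}
\end{gather}
\end{lemma}

\subsection{Tilting the stationary distribution.}
Define $\tE f=\E[\lambda^{-S}f]$, let $\tP$ be the corresponding infinite measure, and set
\[
q(y)=\tP(S=y)=\lambda^{-y}\Prob(T=n+y).
\]
Balancing the flow between $T=j-1$ and $T=j$ gives
\begin{equation}\label{eq:cut}
n\lambda\Prob(T=j-1)=\E[Q_1;T=j],\qquad\text{that is,}\qquad n\big(q(y)-q(y-1)\big)=\tE[I;S=y].
\end{equation}
Hence $q$ increases to a limit $\qi$, and $\tE I=n\qi$. Since $I\ge-S$, we also get
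\begin{equation}\label{eq:neg}
q(-h)\le q(0)e^{-h(h-1)/(2n)},\qquad h\ge0.
\end{equation}
Let $\rho_j=\Prob(T=j)/\Prob(N=j)$. Substituting $Q_1=\min\{T,n\}-\min\{I,A\}$ in \eqref{eq:cut} gives
\begin{equation}\label{eq:rho}
\rho_j-\rho_{j-1}=\frac{\E[\min\{I,A\};T=j]}{n\lambda\Prob(N=j-1)}\ge0.
\end{equation}
In particular, $T$ is stochastically larger than $N$.

The first key lemma is a form of state space collapse. It says that, under $\tP$, idle servers rarely coexist with queues of length three.

\begin{lemma}\label{lem:collapse}
For every $n$ there is a constant $C_n$, independent of $\lambda$, with $\alpha\eps\le\qi\le C_n\alpha\eps$. Moreover, for $n\ge8$,
\[
\tE[n-Q_2;Q_3>0]\lesssim n^{5/3}\qi,\qquad \tE[I^3;Q_3>0]\lesssim n^{2/3}\qi.
\]
\end{lemma}
Since $S>n$ forces $Q_3>0$, and $B_k=\lambda^{(k-1)n}\,\tE[I\lambda^{A_k}]$, it follows that
\begin{equation}\label{eq:Bk}
q(n)=\big(1+O(n^{-1/3})\big)\qi,\qquad B_k=\big(1+O(n^{-1/3})\big)n\qi\lambda^{(k-1)n},\quad k\ge2.
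\end{equation}

The second key lemma describes $q$. Heuristically, when $\sqrt n\ll S=y\le n$, the process $I$ under $\tP$ behaves like an $M/M/1$ queue with arrival rate $\lambda(n-y)$ and service rate $n$. In view of \eqref{eq:cut}, this suggests defining, for $y\ge1$,
\[
u(y)=\eps+\frac{\lambda y}n,\qquad\mu(y)=\frac{\lambda(n-y)^+}{nu(y)},\qquad g(y)=\prod_{s>y}\Big(1-\frac{\mu(s)}n\Big).
\]
Here $\mu$ is nonincreasing, $\mu(s)\le n/s$, and $\mu=(1-u)/u$ on $[1,n]$. Comparing $\log g$ with an integral, and using $\eps^{\eps/\lambda}\ge1/e$, we find
\begin{equation}\label{eq:g}
g(y)=e^{O(1/y)}u(y)^{1/\lambda}e^{1-y/n}\quad(1\le y\le n),\qquad g(y)\asymp\bar u(y):=\min\{1,\eps+y/n\}\quad(y\ge1).
\end{equation}

\begin{lemma}\label{lem:profile}
For $n\ge n_0$, we have $q(y)\lesssim\qi\bar u(y\vee\sqrt n)$ for all $y$, and
\[
\Big|\frac{q(y)}{\qi g(y)}-1\Big|\lesssim\Big(\frac n{y^2}+n^{-1/3}\Big)^{1/3},\qquad y\ge\sqrt n.
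\]
\end{lemma}
We fix an absolute constant $K_0\ge1$ such that $q(y)\ge\qi g(y)/2$ for $y\ge K_0\sqrt n$ and $n\ge n_0$.

\subsection{Upper bounds.}
We first bound everything in terms of $\qi$. We have $B_k\le n\qi\lambda^{(k-1)n}$, $q\le\qi$, and $\sum_{j\ge1}\min\{j,n\}\lambda^j=\lambda(1-\lambda^n)/\eps^2$. So \eqref{eq:lev1} with $h=\lceil t/\log(1/\lambda)\rceil$ gives, for all $t>0$ and $k\ge1$,
\begin{equation}\label{eq:up}
\E Q_{k+1}\le n\qi\lambda^{(k-1)n+1}\Big(\frac1{1-e^{-t}}+e^t\,\frac{1-\lambda^n}{n\eps^2}\Big).
\end{equation}
For $t=1$ the last factor is $O(\Gamma)$.

Now let $n\ge n_0$. Summing the first bound of Lemma~\ref{lem:profile} gives
\begin{equation}\label{eq:tail}
\Prob(S\ge y)\lesssim\frac{\qi\lambda^y}\eps\min\Big\{1,\frac{w+y}n\Big\},\qquad y\ge0.
\end{equation}
Since $A\ge S^+$, summation by parts in \eqref{eq:cut} yields $B_1\le\tE[I\lambda^{S^+}]=n\eps\Prob(S\ge0)\lesssim\qi w$. Lemma~\ref{lem:profile} also gives $q(y)\lesssim\qi(w/n)(1+\eps y^+)$. Thus \eqref{eq:lev1} with $h=\lceil1/\log(1/\lambda)\rceil$ gives
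\begin{equation}\label{eq:upQ2}
\E Q_2\lesssim\lambda\qi w+\frac{\qi w}n\sum_{j\ge1}\min\{j,n\}\lambda^j(1+\eps j)\lesssim\lambda\qi w\Gamma.
\end{equation}
The third key lemma identifies $\qi$.

\begin{lemma}\label{lem:norm}
For all $n$ and $\lambda$, $\qi\Gamma\asymp\alpha$. If $\eps\sqrt n\to\infty$, then $\qi\sim e^{-1}\alpha\eps^{-\eps/\lambda}$.
\end{lemma}

In particular $\qi/\eps\asymp\alpha\max\{1,n/w\}$, and
\begin{equation}\label{eq:alg}
\max\Big\{1,\frac nw\Big\}\min\Big\{1,\frac{w+y}n\Big\}\asymp1+\frac{\min\{y,n\}}w.
\end{equation}
For $n\ge n_0$, all upper bounds in Theorem~\ref{thm:main} now follow from \eqref{eq:up}--\eqref{eq:upQ2}. For $n<n_0$ we have $\min\{n,w\}\asymp1$, and they follow from \eqref{eq:up} and $\Prob(S\ge y)\le\qi\lambda^y/\eps\lesssim\alpha\lambda^y$.

\subsection{Lower bounds.}
Put $t_k=n\alpha\lambda^{(k-1)n+1}$. We have shown that $\E Q_{k+1}\lesssim t_k$ for all $k\ge1$. Suppose that
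\begin{equation}\label{eq:dagger}
\E S_k^+\gtrsim t_k/(1-\lambda^n).
\end{equation}
The sum in \eqref{eq:lev2} is $O(\lambda^{mn}t_k/(1-\lambda^n))$. Choosing $m=\lceil C/(1-\lambda^n)\rceil$ with $C$ large therefore gives $\E Q_{k+1}\gtrsim t_k$.

If $n<n_0$, then \eqref{eq:dagger} holds for all $k\ge1$, because $\E S_k^+\ge\E(N-kn)^+=t_k/(n\eps)$. This proves \eqref{eq:main1} and \eqref{eq:main2}, and \eqref{eq:main3} follows from $\Prob(T\ge n+y)\ge\Prob(N\ge n+y)$.

Let $n\ge n_0$ and $k\ge2$. If $\eps\le n^{-1/2}$, then $\Gamma\asymp(1-\lambda^n)/(n\eps^2)$, and
\begin{equation}\label{eq:Splus}
\E S_k^+\ge q(n)\lambda^{(k-1)n+1}/\eps^2
\end{equation}
gives \eqref{eq:dagger} by \eqref{eq:Bk} and Lemma~\ref{lem:norm}. If $\eps>n^{-1/2}$, then $\Gamma\asymp1$ and $\E Q_{k+1}\ge\lambda B_k\gtrsim t_k$. This proves \eqref{eq:main2}.

For \eqref{eq:main1}, flow balance gives $n\lambda\Prob(I=i+1)\le(n-i)\Prob(I=i)$. Comparison with \eqref{eq:mmn} shows that $\Prob(I=0)\ge\alpha\eps$, so $\E Q_2\ge\lambda\alpha n\eps$. Also, by \eqref{eq:lev2},
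\[
\E Q_2\ge\frac{\lambda\alpha}\eps-O\Big(\frac{n\alpha\lambda^{n+1}}{1-\lambda^n}\Big)\ge\frac{\lambda\alpha}{2\eps}
\]
if $n\eps$ exceeds a large absolute constant. In that case $\E Q_2\gtrsim\lambda\alpha w$. Otherwise $\lambda^n\gtrsim1$, and $\E Q_2\ge\E Q_3\gtrsim\lambda\alpha n$.

Finally, the lower bound in \eqref{eq:main3} follows from $\Prob(S\ge y)\ge\alpha\lambda^y$ if $y\le K_0w$. If $y>K_0w$, then $\Prob(S\ge y)\ge\lambda^yq(y)/\eps\gtrsim\lambda^y(\qi/\eps)\min\{1,y/n\}$, and we use \eqref{eq:alg}. This proves Theorem~\ref{thm:main}, given the three key lemmas.

\section{The tilted distribution.}\label{sec:tilt}
We prove Lemmas~\ref{lem:collapse}, \ref{lem:profile} and \ref{lem:norm} in this order.

\subsection{State space collapse.}
Let $D=nL-T=\sum_{i\le L}(n-Q_i)$ be the number of holes below the longest queue. Call a state \emph{regular} if $D\le n+n^{2/3}$. The following two lemmas are proved in Appendix~\ref{app:tech}.

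\begin{lemma}\label{lem:long}
We have $\qi<\infty$, and $\tP(L=\ell,\ D=n+h)\lesssim n^{3/2}\qi e^{-h/(8\sqrt n)}$ for all $\ell,h\ge1$.
\end{lemma}

\begin{lemma}\label{lem:cross}
Let $k,p\ge1$, and let $\varphi\ge0$ be a nondecreasing function of $(Q_{k+1},Q_{k+2},\dots)$. Then
$n\tE[\varphi H_k^p]\le\tE[\varphi\,(n-Q_{k+1})(H_k+1)^p]$.
\end{lemma}

If $Q_3<n$, then $L\le D+2$ and $T\le n(D+2)$. Summing over $\ell$ and $h$ in Lemma~\ref{lem:long} gives, for every $p\ge0$,
\begin{equation}\label{eq:irr}
\tE[D^p;\text{ irregular},\ Q_3<n]\lesssim_pn^{-10}\qi.
\end{equation}
So irregular states are negligible for any function that vanishes when $Q_3=n$ and is polynomially bounded in $n$, $D$ and $T$.

\begin{proof}[Proof of Lemma~\ref{lem:collapse}]
By \eqref{eq:rho}, $\rho_0\le1\le\lim_j\rho_j=\qi/(\alpha\eps)$. If $I\ge1$, then $D\ge L\ge T/n$. So Lemma~\ref{lem:long} provides $m\ge n$, depending only on $n$, with $\tE[I;T>m]\le n\qi/2$. By \eqref{eq:cut}, $\qi\le2q(m-n)$ and $\Prob(T=j)\le n\lambda\Prob(T=j-1)$ for $j\ge1$. Hence
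\[
\qi\le2n^m\lambda^n\Prob(T=0)\le2n^m\lambda^n\Prob(N=0)\le2n^m\alpha\eps.
\]

Let $n\ge8$. In a regular state with $Q_3<n$ we have $(n-Q_3)(L-2)\le D\le2n$. Therefore $T\le nL\le3n^2$ and $n-Q_3\le\min\{n,6n^2/T\}$. Since $\tP(T=j)\le\qi$ for all $j$, this and \eqref{eq:irr} give $\tE[n-Q_3]\lesssim\qi n^2\log n$. In particular $\tE H_2<\infty$. Rearranging Lemma~\ref{lem:cross} with $k=2$, $p=1$ and $\varphi=1$ gives
\[
\tE[Q_3H_2]\le\tE[n-Q_3]\lesssim\qi n^2\log n.
\]
In a regular state with $Q_3>0$ we have $T\ge2n-n^{2/3}$. Those with $T\le2n+n^{2/3}$ contribute $O(n^{5/3}\qi)$ to $\tE[n-Q_2;Q_3>0]$. In the others, $x=T-2n$ exceeds $n^{2/3}$, while $Q_3(L-2)\ge x$ and $L-2\le x/n+2$. Thus $Q_3\ge n^{2/3}/3$, and $n-Q_2\le3n^{-2/3}Q_3H_2$. This proves the first estimate.

In a regular state with $Q_3>0$ we also have $2(n-Q_2)\le D\le3n/2$, so
\begin{equation}\label{eq:Q2big}
Q_2\ge n/4\qquad\text{and}\qquad(n-Q_2)(I+1)^3\le\tfrac78nI^3+C(n-Q_2).
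\end{equation}
Apply Lemma~\ref{lem:cross} with $k=1$, $p=3$ and $\varphi=1(Q_3>0)$. Since $\tE I^3<\infty$, we may rearrange to get $n\tE[I^3;Q_3>0]\lesssim\tE[n-Q_2;Q_3>0]+\qi$. This proves the second estimate.
\end{proof}

\subsection{The profile.}
Set $\theta(y)=q(y)/g(y)$ and $\Theta=\sup_{y\ge\sqrt n}\theta(y)$. Then $\qi\le\Theta<\infty$, and since $q$ is nondecreasing,
\begin{equation}\label{eq:Theta}
q(y)\lesssim\Theta\,\bar u(y\vee\sqrt n)\quad\text{for all }y.
\end{equation}
We will bound all errors by small multiples of $\Theta$, and then absorb them. The moment estimate needed for this is proved in Appendix~\ref{app:tech}.

\begin{lemma}\label{lem:idle}
If $6\sqrt n\le x\le n$, then
$\tE[(I+n/x)^3;\ x\le S\le2x,\ Q_3=0]\lesssim(n/x)^3\,x\,\Theta\,\bar u(x)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
Fix an integer $y\in[6\sqrt n,n]$ and $\eta\in[n^{-1/9},1]$. Let $\zeta_0$ be a fixed smooth nondecreasing function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
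\[
\zeta(s)=\zeta_0\Big(\frac{s-y}{\eta y}\Big),\qquad\chi(s)=\frac{\zeta(s)}{nu(s)g(s-1)},
\]
with $\chi(s)=0$ for $s\le y$. We have $u'/u\le1/s$, $\mu(s)\le n/s$ and $|\mu(s+1)-\mu(s)|\le n/s^2$. It follows that, for $j=0,1,2$ and $s\ge y$, the $j$th differences of $\chi$ at $s$ are
\begin{equation}\label{eq:chi}
O\Big(\frac{\eta^{-2}s^{-j}}{nu(s)g(s)}\Big).
\end{equation}

Write $J=I(I+1)/2$, $\chi=\chi(S)$ and $\chi_\pm=\chi(S\pm1)$. The function $f=\lambda^{-S}\chi J$ is integrable because $\tE I<\infty$. Its drift is given by
\begin{align*}
\lambda^SGf&=-nI\chi_++\lambda(Q_1-Q_2)(I+1)\chi_-+J\big[n\chi_++\lambda Q_1\chi_--(n\lambda+Q_1)\chi\big]\\
&=\chi\,nu(S)\big(\mu(S)-I\big)+\mathcal R,
\end{align*}
where
\begin{align*}
\mathcal R={}&\lambda\chi\big[(Q_1-Q_2)(I+1)-(n-S)^+-(n-S)I\big]\\
&-nI(\chi_+-\chi)-\lambda(Q_1-Q_2)(I+1)(\chi-\chi_-)\\
&+J\big[n(\chi_+-2\chi+\chi_-)+(n\eps+\lambda I)(\chi-\chi_-)+\eps I\chi\big].
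\end{align*}
Note that $\mathcal R=0$ if $S<y$ or $Q_2=n$.

Suppose first that $Q_3=0$. Then $Q_2=S+I$ and $S\le n$, so the first bracket in $\mathcal R$ equals $-4J$. Let $x\le S\le2x$, where $x\in\{y,2y,4y,\dots\}$ and $x\le n$, and put $v=n/x\in[1,x]$. By \eqref{eq:chi},
\[
|\mathcal R|\lesssim\frac{\eta^{-2}}{n\bar u(x)^2}\Big[I^2+v(I+1)+I^2\Big(\frac n{x^2}+\eps v+\frac Ix\Big)+\eps I^3\Big]
\lesssim\frac{\eta^{-2}(\eps+1/v)(I+v)^3}{n\bar u(x)^2}.
\]
Since $\eps+1/v\asymp\bar u(x)$, Lemma~\ref{lem:idle} shows that this block contributes $O(\eta^{-2}\Theta n^2/x^2)$ to $\tE|\mathcal R|$.

In a regular state with $Q_3>0$ we have $S\ge n/2$. Using $(n-S)^+\le H_2\le2(n-Q_2)$ and \eqref{eq:chi}, we get $|\mathcal R|\lesssim\eta^{-2}(I^3+(n-Q_2)/n)$. We bound these states by Lemma~\ref{lem:collapse} and the irregular ones by \eqref{eq:irr}. Altogether,
\[
\tE|\mathcal R|\lesssim\eta^{-2}\Theta\,(n^2/y^2+n^{2/3}).
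\]

By \eqref{eq:cut} and the definition of $g$,
\[
\theta(s)-\theta(s-1)=\frac{\tE[I-\mu(S);S=s]}{ng(s-1)}.
\]
Multiply by $\zeta(s)$, sum over $s$, and use $\E Gf=0$. The right side sums to $\tE\mathcal R/n$. The left side sums to $\qi-\bar\theta$, where $\bar\theta=\sum_s(\zeta(s+1)-\zeta(s))\theta(s)$ is an average of $\theta$ over $[y,(1+\eta)y]$. Thus
\begin{equation}\label{eq:avg}
|\qi-\bar\theta|\lesssim\eta^{-2}\Theta\,(n/y^2+n^{-1/3}).
\end{equation}
On that interval $q$ is nondecreasing and $g$ varies by a factor $1+O(\eta)$. Hence $\theta(y)\le(1+C\eta)\bar\theta$, and $\theta(y')\ge(1-C\eta)\bar\theta$ whenever $y=\lfloor y'/(1+\eta)\rfloor$.

Take $\eta=1$ and $6\le K\le\sqrt n/2$. For $y\ge K\sqrt n$ we get $\theta(y)\lesssim\qi+\Theta(K^{-2}+n^{-1/3})$, the case $y>n$ being trivial. For $\sqrt n\le y\le K\sqrt n$, \eqref{eq:g} gives $\theta(y)\lesssim K\theta(\lceil K\sqrt n\rceil)$. Therefore
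\[
\Theta\lesssim K\qi+\Theta\,(K^{-1}+Kn^{-1/3}).
\]
Choosing $K$ and then $n_0$ large gives $\Theta\lesssim\qi$, which with \eqref{eq:Theta} is the first claim. It implies the second claim for $y\le13\sqrt n$. For $13\sqrt n<y\le n$, apply \eqref{eq:avg} at $y$ and at $\lfloor y/(1+\eta)\rfloor$, with $\eta=(n/y^2+n^{-1/3})^{1/3}$. For $y>n$, use \eqref{eq:Bk}.
\end{proof}

\subsection{The normalizing constant.}
\begin{proof}[Proof of Lemma~\ref{lem:norm}]
Write $\beta=\eps\sqrt n$. We first treat $\beta\ge\beta_0$, where $\beta_0$ is a large absolute constant. Then $n\ge\beta_0^2$ is large and $\Gamma\asymp1$. Put $q_*=\eps\qi$. Lemma~\ref{lem:profile} gives $q(y)\lesssim q_*(1+y^+/\sqrt n)$. By \eqref{eq:up}, \eqref{eq:upQ2} and $\lambda^n\le1/(n\eps)\le\eps$,
\begin{equation}\label{eq:EA}
\E A\lesssim nq_*.
\end{equation}
Fix $K\ge K_0+1$ and let $y=\lfloor K\sqrt n\rfloor$. We show that $\rho_{n+y}=q(y)/(\alpha\eps)$ is close to one when $\beta$ is large, by bounding the increments \eqref{eq:rho}.

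\emph{Step 1.} Let $z=(1-n^{-1/2})/\lambda$, so that $z-1\ge\eps/2$. By \eqref{eq:neg} and the bound on $q$, we have $\E z^S\lesssim\sqrt n\,q_*$ and $\E[S^+z^S]\lesssim nq_*$. Direct computation gives
\begin{gather*}
Gz^S=(1-1/z)z^S(I-\sqrt n),\qquad Gz^A=(z-1)z^A\big(n\lambda1(I=0)-Q_2/z\big),\\
G(Az^S)=A\,Gz^S+n\lambda z^{A+1}1(I=0)-Q_2z^{S-1}.
\end{gather*}
All three test functions are integrable, since $A\le S+n$. The first identity gives $\E[Iz^S]=\sqrt n\,\E z^S$. As $A=S+I$, it follows that $\E[Az^S]\lesssim nq_*$. The other two identities give
\[
\E\big[Q_2z^S(z^{I+1}-1)\big]=(z-1)\E\big[Az^S(\sqrt n-I)\big].
\]
Since $z^{I+1}-1\ge(z-1)^2I^2/2$, we obtain $\E[Q_2I^2z^S]\lesssim n^{3/2}q_*/\eps=n^2q_*/\beta$.

On $\{|S|\le y\}$ we have $\lambda^{-S}\lesssim_Kz^S$, and this set has $\tP$-measure $O_K(\sqrt n\,q_*)$. If $Q_3=0$, then $\min\{I,A\}^3\le Q_2I^2$. States with $Q_3>0$ and $S\le y$ are irregular once $\beta$, and hence $n$, is large in terms of $K$. H\"older's inequality and \eqref{eq:irr} now yield
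\begin{equation}\label{eq:window}
\tE\big[\min\{I,A\};|S|\le y\big]\lesssim_Knq_*\beta^{-1/3}.
\end{equation}

\emph{Step 2.} Since $\sum_j\rho_j\Prob(N=j)=1$ and $\rho$ is nondecreasing, \eqref{eq:rho} gives
\[
\rho_{n+y}-1\le\sum_{j=1}^{n+y}\sigma_j\,\E[\min\{I,A\};T=j],\qquad\sigma_j=\frac{\Prob(N<j)}{n\lambda\Prob(N=j-1)}.
\]
The $\sigma_j$ are nondecreasing because the law of $N$ is log-concave, and $\sigma_{n+s}\le\lambda^{-s}/(n\alpha\eps)$ for $s\ge0$. For $n(1+\lambda)/2\le j<n$, the recursion $n\lambda\sigma_{j+1}=1+j\sigma_j$ gives $\sigma_j\le\sqrt\lambda\,\sigma_{j+1}$.

Let $t=\frac29\log\beta$ and $h=t/\log(1/\lambda)$, so that $h\le y$. For $j<n-h$, the preceding facts give $\sigma_j\le(e^{-t/2}+e^{-\beta^2/8})/(n\alpha\eps)$, and we use \eqref{eq:EA}. For $j\ge n-h$, they give $\sigma_j\le e^t\lambda^{n-j}/(n\alpha\eps)$, and we use \eqref{eq:window}. The result is
\[
\frac{q(y)}{\alpha\eps}=\rho_{n+y}\le1+O_K\Big(\beta^{-1/9}\frac{q_*}{\alpha\eps}\Big).
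\]

\emph{Step 3.} Take $K=K_0+1$. Then $q(y)\asymp q_*$, so for $\beta_0$ large the last display gives $q_*\lesssim\alpha\eps$. By \eqref{eq:mmn}, $\Prob(N=n-l)\ge\alpha\eps$ for $0\le l\le n\eps$, so $\alpha\le\beta^{-2}$. Monotonicity of $\rho$ and \eqref{eq:tail} then give $\rho_{n+y}\ge\Prob(T\le n)\ge1-O(\beta^{-2})$. Hence $\qi\asymp\alpha$.

For any fixed $K$, the same bounds show that $q(y)\sim\alpha\eps$ as $\beta\to\infty$, while $g(y)\sim e\eps^{1/\lambda}$ by \eqref{eq:g}. Applying Lemma~\ref{lem:profile} and letting $K\to\infty$ gives $\qi\sim e^{-1}\alpha\eps^{1-1/\lambda}$, which is the second claim.

It remains to treat $\beta<\beta_0$. For $n<n_0$ we have $\Gamma\asymp1/\eps$, and Lemma~\ref{lem:collapse} applies. For $n\ge n_0$ we may assume $\lambda\ge1/2$. Then \eqref{eq:mmn} gives $1-\alpha\lesssim\alpha\beta$, so $\alpha\asymp1$. By \eqref{eq:neg} and \eqref{eq:tail},
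\[
1=\Prob(S<0)+\Prob(S\ge0)\lesssim\sqrt n\,q(0)+\qi\Gamma\lesssim\qi\Gamma.
\]
Conversely, $y_1=\lceil\max\{K_0\sqrt n,1/\eps\}\rceil$ satisfies $y_1\asymp1/\eps\asymp w$. Therefore $1\ge\Prob(S\ge y_1)\ge\lambda^{y_1}q(y_1)/\eps\gtrsim\qi\Gamma$.
\end{proof}

\section{Exact asymptotics.}\label{sec:exact}
One more lemma is needed in the Halfin-Whitt regime. It is proved in Appendix~\ref{app:hw}.

\begin{lemma}\label{lem:hw}
If $\eps\sqrt n\to\beta\in(0,\infty)$ and $k\ge2$, then $c_2(\beta)\in(0,\infty)$ and $\E Q_{k+1}\sim c_2(\beta)\,n\qi\lambda^{(k-1)n}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
(a) By \eqref{eq:lev1}, \eqref{eq:Bk} and \eqref{eq:up} with $t$ large, $\E Q_{k+1}\sim n\qi\lambda^{(k-1)n+1}$. Now apply Lemma~\ref{lem:norm}.

(b) We have $(-I,Q_2)/\sqrt n\Rightarrow(Y_1,Y_2)$. For $\eps=\beta/\sqrt n$ this is \cite[Proposition 1]{Brav2020}. The argument there also covers $\eps\sqrt n\to\beta$, which is the assumption of the process limit in \cite{EG2018}, because Theorem~\ref{thm:main} supplies tightness and $\E A_2\to0$. Hence $S/\sqrt n\Rightarrow Y_1+Y_2$.

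By Lemma~\ref{lem:norm}, $\qi\asymp_\beta1$. Let $\bar q$ be a subsequential limit of $\qi$. By \eqref{eq:g}, $\sqrt n\,g(\lceil s\sqrt n\rceil)\to e(\beta+s)$ for $s>0$. Lemma~\ref{lem:profile} and dominated convergence then give, for $x\ge1$,
\[
\Prob(Y_1+Y_2>x)=\big(1+O(x^{-2/3})\big)\,e\bar q\int_x^\infty(\beta+s)e^{-\beta s}\,ds.
\]
Letting $x\to\infty$ shows that $c_1(\beta)$ exists and equals $e\bar q/\beta$. Thus $\qi\to\beta c_1(\beta)/e$, and Lemma~\ref{lem:hw} completes the proof.

(c) Here $\alpha\to1$ and $\Gamma\to\infty$. In the identity $1=\sum_y\lambda^yq(y)$, the terms with $y\le K\sqrt n$ add up to $O_K(\qi)=o(1)$. By \eqref{eq:g}, $g(y)\sim\bar g(y/n)$ uniformly in $y\ge\sqrt n$, where $\bar g(s)=se^{1-s}$ for $s\le1$ and $\bar g(s)=1$ for $s\ge1$. Applying Lemma~\ref{lem:profile} and letting $K\to\infty$, we get, with $x=n\eps$,
\begin{equation}\label{eq:qc}
\frac1{\qi}\sim\sum_{y\ge0}\lambda^y\bar g(y/n)\sim n\int_0^\infty\bar g(s)e^{-xs}\,ds=\frac{n(e^{-x}+ex)}{x(1+x)^2}.
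\end{equation}
Put $v_k=\qi\lambda^{(k-1)n+1}/\eps^2$. Taking $t$ small in \eqref{eq:up} gives $\E Q_{k+1}\le(1+o(1))v_k(1-\lambda^n)$, uniformly in $k$. Combining this with \eqref{eq:lev2}, \eqref{eq:Splus} and \eqref{eq:Bk} gives
\[
m\,\E Q_{k+1}\ge v_k\big(1-\lambda^{mn}-o(1)\big).
\]
Along subsequences on which $x$ stays away from $0$, take $m=1$. Along those with $x\to0$, take $m=\lceil t/x\rceil$ and let $t\downarrow0$. In both cases $\E Q_{k+1}\sim v_k(1-\lambda^n)$. So $r\sim\qi(1-e^{-x})/(n\eps^2)$, which is asymptotic to $R(x)$ by \eqref{eq:qc}.
\end{proof}

\section{Conclusion.}
We have determined the order of $\E Q_i$ for all $n$, $\lambda$ and $i$, and its many-server asymptotics for $i\ge3$. Two questions remain. First, the constants in Theorem~\ref{thm:main} are absolute, but those produced by the proof are large. Theorem~\ref{thm:exact} shows that bounds on $\Prob(M\ge k)/\Prob(N\ge kn)$ cannot be better than $1/e$ and $1$. We do not know whether the ratio always lies between these values for $k\ge2$. Second, we have no closed form for $c_1(\beta)$ or $c_2(\beta)$.

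\appendix

\section{Miscellaneous proofs.}\label{app:misc}
\begin{proof}[Proof of Lemma~\ref{lem:gen}]
Both claims are standard; see \cite{GZ2008}. The first holds because the jump rates are bounded, and is \cite[Lemma 1]{Brav2020}. For the second, start the chain in a fixed state $x$. Dynkin's formula, stopped on leaving a finite set, and monotone convergence give $\E_x\int_0^tf_1\,ds\le f(x)+\E_x\int_0^tf_2\,ds$. Divide by $t$ and let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
We have $G\lambda^{H_k}=\eps\lambda^{H_k}\big(I+Q_{k+1}-n1(H_k=0)\big)$ and $\{H_k=0\}=\{M\ge k\}$. Taking expectations and using \eqref{eq:flow} gives
\[
\E\big[Q_{k+1}(1-\lambda^{H_k+1})\big]=\lambda B_k.
\]
This proves the lower bound in \eqref{eq:lev1}, and shows that $\E[Q_{k+1};H_k\ge h]\le\lambda B_k/(1-\lambda^h)$. On $\{H_k<h\}$ we have $Q_{k+1}\le A_k\le S_k+h-1$, which completes the upper bound. Finally, \eqref{eq:lev2} is the expectation of $S_k^+\le A_k\le mQ_{k+1}+\sum_{j\ge k+m}Q_{j+1}$.
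\end{proof}

\section{Technical lemmas for Section~\ref{sec:tilt}.}\label{app:tech}
\begin{proof}[Proof of Lemma~\ref{lem:long}]
Let $b>1$ and $\gamma\ge0$ satisfy
\[
\delta:=1-1/b-n(e^\gamma+e^{-\gamma}-2)-n\eps\gamma>0.
\]
Let $x_1,\dots,x_n$ be the queue lengths, and for $k\ge1$ put $V=\sum_j(b^{(x_j-k)^+}-1)$. Departures decrease $V$ at a total rate of at least $(1-1/b)V$. An arrival increases it by
\[
(b-1)b^{M-k}1(M\ge k)\le(b-1)b^{S_k/n}1(S_k\ge0).
\]
Hence $f=Ve^{-\gamma S_k}$ satisfies $Gf\le-\delta f+n(b-1)b^{S_k/n}e^{-\gamma S_k}1(S_k\ge0)$. Since $V\ge(b-1)1(L>k)$, Lemma~\ref{lem:gen} gives
\begin{equation}\label{eq:long}
\delta\,\E[e^{-\gamma S_k};L>k]\le n\,\E[b^{S_k/n}e^{-\gamma S_k};S_k\ge0].
\end{equation}

We first show that $\qi<\infty$, which can also be deduced from \cite{KSM2012}. This is clear for $n=1$. For $n\ge2$, take $b=e^{\gamma n}$ with $\gamma>0$ small, so that $\delta=n\lambda\gamma+O_n(\gamma^2)>0$. If $I\ge1$ and $T=j\ge n^2$, then $L>k:=\lceil j/(n-1)\rceil-1$, and $kn-j\ge j/n-n\ge0$. So \eqref{eq:long} gives $\E[I;T=j]\lesssim_{n,\lambda}e^{-\gamma j/n}\Prob(T\ge j)$. Summing \eqref{eq:cut} over $j\ge m$ gives
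\[
\big(1-O_{n,\lambda}(e^{-\gamma m/n})\big)\Prob(T\ge m)\le\lambda\Prob(T\ge m-1).
\]
Thus $\lambda^{-m}\Prob(T\ge m)$ is bounded, and $\qi<\infty$.

Next let $\gamma_0=1/(8\sqrt n)$ and $b=e^{1/16}$. Take $\gamma=\gamma_0$ if $\eps\le\gamma_0$, and $\gamma=0$ otherwise. In both cases $\delta\ge1/40$, $b^{1/n}\le e^{\gamma_0/2}$ and $\lambda e^{-\gamma}\le e^{-\gamma_0}$. Since $q\le\qi$, the right side of \eqref{eq:long} is $O(n^{3/2}\qi\lambda^{(k-1)n})$. The left side is at least $\delta e^{\gamma_0h}\lambda^{(k-1)n}\,\tP(L>k,\ S_k=-h)$. For $\ell\ge2$, take $k=\ell-1$ and note that $S_k=n-D$ when $L=\ell$. For $\ell=1$, the event in the lemma is empty.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Fix $i\ge0$. The function $\varphi\lambda^{-A_k}$ can increase only at an arrival that finds $H_k=0$. So $f=\varphi\lambda^{-A_k}1(H_k>i)$ satisfies
\[
Gf\le\varphi\lambda^{-A_k}\big[(n-Q_{k+1})1(H_k=i)-n\lambda1(H_k=i+1)\big].
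\]
Apply Lemma~\ref{lem:gen} and multiply by $\lambda^{i-(k-1)n}$ to get $n\tE[\varphi;H_k=i+1]\le\tE[\varphi\,(n-Q_{k+1});H_k=i]$. Multiply by $(i+1)^p$ and sum over $i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:idle}]
Let $b=(1-x/(2n))^{-1}\ge e^{x/(2n)}$, and set
\[
\psi=e^{-Q_2/x}1(Q_2\ge x),\qquad F(I)=\sum_{i=0}^{I-1}\lambda^i(b^i-1),\qquad f=\psi\lambda^{-A}F(I).
\]
Since $F(0)=F(1)=0$, we have $Gf=0$ when $I=0$. Let $I\ge1$. Departures from servers with two or more customers occur at rate $Q_2$, and multiply $\psi\lambda^{-A}$ by at most $\lambda e^{1/x}$. All other transitions change only $I$. Hence
\[
\lambda^SGf\le\psi\Big[(n-Q_2)(b^I-1)-n(b^{I-1}-1)+Q_2(\lambda e^{1/x}-1)^+\lambda^{-I}F(I)\Big].
\]
The first two terms in the bracket add up to $(x/2-Q_2)b^I+Q_2$, which is at most $Q_2-Q_2b^I/2$ when $\psi>0$. If $\lambda e^{1/x}>1$, then $\lambda b\ge e^{x/(4n)}$, and so $\lambda^{-I}F(I)\le4nb^I/x$. The third term is therefore at most $8nQ_2b^I/x^2\le Q_2b^I/4$. By Lemma~\ref{lem:gen},
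\begin{equation}\label{eq:idle}
\tE[\psi Q_2b^I;I\ge1]\le4\,\tE[\psi Q_2;I\ge1]\lesssim x\,\tE[e^{-Q_2/(2x)};I\ge1].
\end{equation}
We claim that the last expectation is $O(x\Theta\bar u(x))$. If $Q_3=0$, then $Q_2\ge S^+$, and these states contribute at most $\sum_ye^{-y^+/(2x)}q(y)\lesssim x\Theta\bar u(x)$, by \eqref{eq:neg} and \eqref{eq:Theta}. By \eqref{eq:Q2big} and Lemma~\ref{lem:collapse}, regular states with $Q_3>0$ contribute $O(e^{-n/(8x)}n^{2/3}\qi)=O(x^2\qi/n)$. This suffices because $\bar u(x)\ge x/n$. Irregular states are covered by \eqref{eq:irr}.

On the event $\{x\le S\le2x,\ Q_3=0\}$ we have $Q_2=S+I$, so $\psi Q_2b^I\ge e^{-2}xe^{Ix/(4n)}$. Using \eqref{eq:idle} for $I\ge1$ and \eqref{eq:Theta} for $I=0$, we find that the $\tP$-integral of $e^{Ix/(4n)}$ over this event is $O(x\Theta\bar u(x))$. Finally, $(I+n/x)^3\lesssim(n/x)^3e^{Ix/(4n)}$.
\end{proof}

\section{Proving Lemma~\ref{lem:hw}.}\label{app:hw}
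Constants in this appendix may depend on $\beta$. Put $p=\qi\lambda^{(k-1)n}$. Then $\Prob(S_k=y)\le p\lambda^y$ for all $y$. By Lemma~\ref{lem:profile}, $\Prob(S_k=y)\sim p\lambda^y$ uniformly in $y\ge-K\sqrt n$, for each $K$. By \eqref{eq:up}, $\E A_k\lesssim np$ and $\E A_{k+1}=o(np)$. It therefore suffices to find the limit of $\E A_k/(np)$.

Fix $t>0$ and run the stationary chain on $[0,t]$, driven by the arrival process and a rate-one Poisson clock at each server. Let $X(s)$ be $S_k(0)$ plus the number of arrivals minus the number of clock rings by time $s$. Then $S_k-X$ counts rings at idle servers, so it is nonnegative and nondecreasing. The walk $(X-X(0))/\sqrt n$ is independent of the initial state and converges to $\xi$. Define
\[
Z=\sup_{s\le t}e^{s-t}S_k(s)^+,\qquad Z'=\sup_{s\le t}e^{s-t}X(s)^+,\qquad\mathcal E=\{Z>0\}.
\]
Let $\omega(K)=\sup_n\Prob(\inf_{s\le t}X(s)-X(0)<-K\sqrt n)$, which tends to $0$ as $K\to\infty$. Choose $K_t$ with $\omega(K_t)\le1/2$. By the strong Markov property, for $x\ge0$ and large $n$,
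\begin{gather}
\Prob\Big(\sup_{s\le t}S_k(s)\ge x\sqrt n\Big)\le2\Prob\big(S_k\ge(x-K_t)\sqrt n\big)\lesssim_t\sqrt n\,p\,e^{-\beta x/2},\label{eq:hit}\\
\Prob\big(\mathcal E,\ S_k(t)<-K\sqrt n\big)\le\omega(K)\Prob(\mathcal E).\label{eq:hit2}
\end{gather}

\emph{Step 1: comparing $A_k$ with $Z$.} Since $A_k$ decreases at rate $Q_{k+1}=A_k-A_{k+1}$, we can write $e^sA_k(s)=\Lambda(s)+\Xi(s)$. Here $\Lambda(s)$ is $A_k(0)$ plus the sum of $e^v$ over the upward jump times $v\le s$ of $A_k$, and
\[
\Xi(s)=\int_0^se^vA_{k+1}(v)\,dv+\mathcal M(s),
\]
where $\mathcal M$ is a martingale with $\mathcal M(0)=0$ and $\E\mathcal M(t)^2\lesssim_t\E Q_{k+1}\lesssim np$. The process $\Lambda$ is nondecreasing. We always have $A_k\ge S_k^+$, and $A_k=S_k\ge1$ just after each upward jump of $A_k$. Considering the last such jump, if there is one, gives
\[
|\Lambda(t)-e^tZ|\le A_k(0)+1(\mathcal E)\sup_{s\le t}|\Xi(s)|.
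\]
By \eqref{eq:hit}, $\Prob(\mathcal E)\lesssim_t\sqrt n\,p$. By the Cauchy-Schwarz and Doob inequalities, the last term has mean $o(np)+O_t(n^{3/4}p)$. Also $\E\Xi(t)=o(np)$. Hence
\begin{equation}\label{eq:AZ}
|\E A_k-\E Z|\le e^{-t}\E A_k+o(np).
\end{equation}

\emph{Step 2: the limit of $\E Z$.} We use Donsker's theorem and dominated convergence. The domination comes from $\Prob(S_k=y)\le p\lambda^y$ and from the exponential moments of $\sup_{s\le t}|X(s)-X(0)|/\sqrt n$, which are bounded in $n$. Since $e^{-\beta x}dx$ is a reversible measure for $\xi$, we obtain
\[
\frac{\E Z'}{np}\to\int e^{-\beta x}\,\E\sup_{s\le t}e^{s-t}(x+\xi(s))^+dx=\int e^{-\beta x}\,\E\sup_{s\le t}e^{-s}(x+\xi(s))^+dx=:c_{2,t}.
\]
In the same way, $\E(X(t)+K\sqrt n)^+/(np)\to\int e^{-\beta x}(x+K)^+dx$ for every $K$. By stationarity, $\E(S_k(t)+K\sqrt n)^+/(np)$ has the same limit. Put $\Delta=S_k(t)-X(t)\ge0$. Comparing the two limits at $K+1$ shows that, for every $\eta\in(0,1)$,
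\[
\Prob\big(\Delta\ge\eta\sqrt n,\ S_k(t)\ge-K\sqrt n\big)=o(\sqrt n\,p).
\]
With \eqref{eq:hit2} and $K\to\infty$, this gives $\Prob(\mathcal E,\ \Delta\ge\eta\sqrt n)=o(\sqrt n\,p)$. Now $0\le Z-Z'\le\min\{Z,\Delta\}$, so for every $x>0$,
\[
\E(Z-Z')\le\eta\sqrt n\,\Prob(\mathcal E)+x\sqrt n\,\Prob(\mathcal E,\ \Delta\ge\eta\sqrt n)+\E[Z;Z>x\sqrt n].
\]
By \eqref{eq:hit}, letting $n\to\infty$, then $\eta\downarrow0$ and $x\to\infty$, gives $\E(Z-Z')=o(np)$. Thus $\E Z/(np)\to c_{2,t}$.

Finally, $c_{2,t}$ is positive and increases to $c_2(\beta)$ as $t\to\infty$. By \eqref{eq:AZ} and $\E A_k\lesssim np$, this limit is finite and $\E A_k/(np)\to c_2(\beta)$. \qed

\end{document}
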